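# Stochastic heavy ball accelerates: optimal mean-square rates from schedules alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loizou and Richtárik asked whether heavy-ball momentum can improve the mean-square rate of SGD on consistent linear systems. The known answers, in terms of sample complexity, are negative and concern constant parameters. We show that a predetermined learning-rate schedule changes the answer. Let κ be the condition number and ν the statistical condition number. Stochastic heavy ball with batch size one and a fixed momentum parameter attains the optimal complexity $\sqrt{\kappa\nu}\log(1/\varepsilon)$, up to an arbitrarily small power of κ. If batch sizes can also be scheduled, SGD with no momentum attains it up to an absolute constant. We also prove lower bounds showing that, at batch size one, neither momentum nor a schedule suffices alone.

## 1. Problem and results

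Let $\hat H_1,\hat H_2,\dots$ be i.i.d. symmetric positive semidefinite matrices with mean $H\neq0$. We minimize $f(x)=\frac12(x-x_*)^\top H(x-x_*)$. Each *sample* supplies one stochastic gradient $\hat H_k(x-x_*)$. We take $x_*$ to be the minimizer closest to $x_0$ in the Euclidean norm $|\cdot|$.

For integers $1\le\nu\le\kappa$ with $\kappa\ge2$, let $\mathcal P(\kappa,\nu)$ be the class of such problems, in any dimension, satisfying
$$
\mathbb E\hat H^2\preceq H,\qquad \mathbb E[\hat HH^\dagger\hat H]\preceq\nu H,\qquad \lambda_{\min}^+(H)\ge1/\kappa. \tag{1}
$$
The first condition fixes the scale. Given the other two, the second always holds with $\nu=\kappa$.

This class contains noiseless least squares [2]. After a change of variables, it also contains the sketch-and-project setting of [1], where $\hat H$ is an orthogonal projection. For example, randomized Kaczmarz on $n$ unit rows with smallest nonzero singular value $\varsigma\le1$ has $\kappa\asymp n/\varsigma^2$ and $\nu\le n$.

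We use *stochastic heavy ball* (SHB) in its momentum-buffer form:
$$
u_k=\beta u_{k-1}+(1-\beta)\hat H_k(x_{k-1}-x_*),\qquad x_k=x_{k-1}-\alpha_ku_k,\qquad u_0=0. \tag{2}
$$
For constant $\alpha_k=\alpha$, this is the method of [1] with stepsize $\omega=(1-\beta)\alpha$.

### Best previous results

SGD reduces the mean-square error by a factor ε using $O(\kappa\log\frac1\varepsilon)$ samples. Specially designed Nesterov-type methods improve κ to $\sqrt{\kappa\nu}$, up to logarithms [2, 3, 4]. For heavy ball and for stepsize schedules, the following is known.

- Loizou and Richtárik [1] accelerate the *expected iterate* of SHB. Their mean-square rate is worse than that of SGD, and they leave a better one as an open problem.
- Kidambi et al. [5] give problems with $\nu=O(1)$ on which constant-parameter SHB needs $\Omega(\kappa\log\frac1\varepsilon)$ samples. Morwani et al. [6] prove a corresponding bound for Gaussian data with any covariance and any batch size.
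- Minibatch SHB saves iterations [7, 8]. The bound of Garg and Dereziński [8] is $O((\kappa/B+\sqrt\kappa)\log\frac\kappa\varepsilon)$ iterations at batch size $B$. This is still at least κ samples.
- Chebyshev stepsizes accelerate deterministic gradient descent [9]. Fractal orderings limit the amplification of additive errors to $\mathrm{poly}(\kappa)$ [10, 11]. For randomized Kaczmarz, Necoara [12] proves Chebyshev acceleration of the expected iterate. Recent work on stochastic long steps [14, 15] treats bounded-variance noise.

To my knowledge, no bound polynomially better than κ samples was known for SHB, or for SGD with any schedule, on $\mathcal P(\kappa,\nu)$ with $\nu>1$.

### New results

**Theorem 1 (optimal rate without momentum).** There is an absolute constant $C$ with the following property. For all κ and ν there is a deterministic list of positive stepsizes and batch sizes, using at most $C\sqrt{\kappa\nu}$ samples in total, for which minibatch SGD satisfies
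$$\mathbb E|x_{\rm out}-x_*|^2\le\tfrac1{16}|x_0-x_*|^2$$
on every problem in $\mathcal P(\kappa,\nu)$. Repeating the list gives sample complexity $O(\sqrt{\kappa\nu}\log\frac1\varepsilon)$.

Moreover, for every sample budget $T\ge C\nu$ there is a list, independent of κ, with $\mathbb Ef(x_{\rm out})\le C\nu|x_0-x_*|^2/T^2$.

**Theorem 2 (heavy ball accelerates).** For every $\delta>0$ there is a constant $C_\delta$ with the following property. For all κ and ν there are a constant $\beta\in(0,1)$ and a deterministic periodic schedule $\alpha_k\ge0$, of period
$$T\le C_\delta\sqrt{\kappa\nu}\,(\kappa/\nu)^\delta\log^3\kappa,$$
such that (2) satisfies $\mathbb E|x_{rT}-x_*|^2\le4^{-r}|x_0-x_*|^2$ for all $r\ge0$, on every problem in $\mathcal P(\kappa,\nu)$.

If β may vary, SHB attains the bound of Theorem 1 exactly. Use $\beta=1-1/i$ at the $i$-th sample of each batch, and move only at the last sample.

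**Theorem 3 (lower bounds).**

(a) *Momentum without a schedule.* Consider any problem in which $\hat H$ is an orthogonal projection and $\lambda_{\max}=\lambda_{\max}(H)<1$. For all constant $\alpha>0$ and $\beta\in[0,1)$, there is an $x_0$ for which (2) satisfies
$$\limsup_k\,(\mathbb E|x_k-x_*|^2)^{1/k}\ge1-\frac{8\lambda^+_{\min}}{1-\lambda_{\max}}.$$

(b) *A schedule without momentum.* Let $\nu>64^2$. If batch-one SGD with predetermined real stepsizes reduces the mean-square error by a factor ε in $T$ steps on all of $\mathcal P(\kappa,\nu)$, then
$$T\ge\tfrac1{96}\,\kappa\,(\kappa/\nu)^{-64/\sqrt\nu}\log\tfrac1\varepsilon .$$
This is $\Omega(\kappa\log\frac1\varepsilon)$ when $\nu\ge\log^2\kappa$.

(c) *Optimality.* Let $\kappa\ge4\nu$. Consider any method whose query points and output lie in $x_0$ plus the span of the stochastic gradients seen so far. After $T$ samples, its worst-case relative squared error is at least $\frac12e^{-9T/\sqrt{\kappa\nu}}$.

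Part (c) is a standard argument [17, 18], included for completeness.

For randomized Kaczmarz, Theorem 2 improves $n/\varsigma^2$ to nearly $n/\varsigma$. For pairwise gossip on a path or cycle, studied experimentally in [1], it improves $n^3$ to nearly $n^2$.

**Scope.** The constants are very large, so these are complexity results rather than practical tunings. In (2) the learning rate multiplies the whole buffer, and the proof uses this. I make no claim for schedules that multiply only the newest gradient. Quadratic structure also matters: on general smooth convex functions, predetermined stepsizes cannot attain Nesterov's rate even without noise [16].

**Approach.** We construct a schedule that damps the error like a proximal step of length $h$, has small relative noise, and costs $O(\sqrt h)$. It consists of Chebyshev-type long steps, each surrounded by smaller schedules of the same kind. Fractal orderings and bounds on partial products go back to [10, 11], and recursive schedules also appear in [13]. The new ingredient is a noise estimate that passes through the recursion without loss.

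## 2. Filters

Translate so that $x_*=0$. All iterates lie in the range of $H$, so we restrict to that space. Put $A=\nu H$ and $\hat A=\nu\hat H$, which only rescales the stepsizes. The spectrum of $A$ lies in $[\nu/\kappa,\nu]$. By (1), the noise $\xi=(\hat A-A)x$ satisfies
$$
\mathbb E|\xi|^2\le\nu\,x^\top Ax,\qquad \mathbb E\,\xi^\top A^{-1}\xi\le\nu\,x^\top Ax. \tag{3}
$$
Averaging $B$ samples divides both bounds by $B$.

Fix $s\in\{0,\frac12\}$. For a possibly random vector $x$, define
$$\|x\|^2=\mathbb E\,x^\top A^{-1}(I+A)^sx,\qquad [x]_h=\|hA(I+hA)^{-1}x\|^2 .$$
The quantity $[x]_h$ is nondecreasing in $h$ and is at most $\min(\|x\|^2,\|hAx\|^2)$. Scalar inequalities in λ are understood on the spectrum of $A$.

A *block* is a random matrix $M$ with $\mathbb EM=p(A)$ for a scalar function $p$, called its *mean*. Write $\widetilde M=M-p(A)$. Suppose $x_i=M_ix_{i-1}$, with independent blocks of means $p_i$. By orthogonality of martingale differences, for every function φ,
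$$
\|\phi(A)x_n\|^2=\|(\phi\, p_n\cdots p_1)(A)x_0\|^2+\sum_{i=1}^n\|(\phi\, p_n\cdots p_{i+1})(A)\widetilde M_ix_{i-1}\|^2. \tag{4}
$$

**Definition.** A block $M$ is an *$(h,\rho)$-filter* if
$$|p(\lambda)|\le\frac1{1+h\lambda}\qquad\text{and}\qquad\|(I+hA)\widetilde Mx\|^2\le\rho\,[x]_h\quad\text{for all }x.$$
A *ρ-step of length η* is a block $I-\eta\bar A$ with $\mathbb E\bar A=A$ and $\|(\bar A-A)x\|^2\le\rho\|Ax\|^2$ for all $x$.

By conditioning, these inequalities also hold for random $x$ independent of the block. All blocks in a product are taken independent.

**Lemma 4 (protecting a long step).** Let $\rho\le1$.

(i) A product $K$ of three $(h,\rho)$-filters is an $(h,7\rho)$-filter whose mean is at most $(1+h\lambda)^{-3}$ in absolute value.

(ii) Let $G=K'SK$, where $K,K'$ are as in (i) and $S$ is a ρ-step of length $\eta\le Qh$, with $Q\ge1$. Then
$$\|(I+hA)\widetilde Gx\|^2\le127\rho\,(Qh)^2\|Ax\|^2.$$

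*Proof.* (i) An $(h,\rho)$-filter $D$ satisfies $[Dy]_h\le2[y]_h$. By (4), the three noise terms total at most $(1+2+4)\rho[x]_h$.

(ii) Let $e=[x]_h$ and $y=Kx$. Then $\|hAy\|^2\le8e$. Since $|1-\eta\lambda|\le Q(1+h\lambda)$,
$$[Sy]_h\le Q^2\|hAy\|^2+\rho\eta^2\|Ay\|^2\le16Q^2e.$$
Apply (4) with $\phi=1+h\lambda$. The noise terms of $K$, $S$ and $K'$ are at most $7\rho Q^2e$, $8\rho Q^2e$ and $112\rho Q^2e$. Finally, $e\le h^2\|Ax\|^2$. ∎

## 3. The long steps

For $k=\sum_id_i2^i$ in binary, let $\varphi(k)=\sum_id_i2^{-i-1}$ be the van der Corput sequence. Write val for the 2-adic valuation. For $k\ge1$, define a stepsize and a *level* by
$$\eta_k=\frac1{\sin^2\pi\varphi(k)},\qquad \ell_k=\mathrm{val}(k(k+1))-1\ge0 .$$
The distance from $\varphi(k)$ to $\mathbb Z$ is at least $2^{-\ell_k-2}$. Hence $1\le\eta_k\le4^{\ell_k+1}$.

The indices of level ℓ form two arithmetic progressions of difference $2^{\ell+2}$. Among $1\le k<2^{j+1}$, exactly $2^{j-\ell}$ have level ℓ, for $0\le\ell\le j$.

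**Lemma 5.** Let $0\le\lambda\le1$.

(i) $0\le\prod_{1\le k<2^{j+1}}(1-\eta_k\lambda)\le(1+4^j\lambda)^{-1}$.

(ii) If $J$ is an interval of positive integers with largest level $m$, then $\prod_{k\in J}|1-\eta_k\lambda|\le(1+4^{m+1}\lambda)^2$.

*Proof.* Let $\Phi(\lambda)=4\lambda(1-\lambda)$. Its iterates satisfy $0\le\Phi^i(\lambda)\le\min(1,4^i\lambda)$. Since $\varphi(2b)=\varphi(b)/2$ and $\varphi(2b+1)=(1+\varphi(b))/2$, for $b\ge1$ we have
$$(1-\eta_{2b}\lambda)(1-\eta_{2b+1}\lambda)=1-\eta_b\Phi(\lambda).$$
So the product over a dyadic interval $[b2^i,(b+1)2^i)$ equals $1-\eta_b\Phi^i(\lambda)$.

(i) Call the product $F_j$. Then $F_0=1-\lambda$ and $F_{j+1}(\lambda)=(1-\lambda)F_j(\Phi(\lambda))$. By induction,
$$0\le F_{j+1}\le\frac{1-\lambda}{1+4^{j+1}\lambda(1-\lambda)}\le\frac1{1+4^{j+1}\lambda}.$$

(ii) Write $J=[u,w)$. Choose $z\in[u,w]$ with the largest valuation, which is $i_0=m+1$. Maximality forces $w-z<2^{i_0}$ and $z-u<2^{i_0}$.

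Expand $w-z=2^{i_1}+2^{i_2}+\cdots$ with $i_0>i_1>i_2>\cdots$. Cut $[z,w)$ into consecutive dyadic intervals of these lengths. The $r$-th has $\mathrm{val}(b)=i_{r-1}-i_r$. Its product is therefore at most
$$\max\{1,\ 4^{i_{r-1}-i_r}\min(1,4^{i_r}\lambda)\}=\frac{\max(1,4^{i_{r-1}}\lambda)}{\max(1,4^{i_r}\lambda)}$$
in absolute value. These bounds telescope to at most $\max(1,4^{i_0}\lambda)$. The same argument applies to $[u,z)$, going leftwards with $b+1$ in place of $b$. ∎

## 4. The recursive schedule

A *leaf of accuracy* $\rho'\le1$ is one of two instructions: "apply a $(1,\rho')$-filter", or "apply a $\rho'$-step of a specified length". Sections 5 and 6 implement the leaves.

**Proposition 6.** Fix $\gamma\in(0,\frac12]$. For every $j\ge0$ and $0<\rho\le2^{-\gamma j}$ there is a list of leaves $\mathcal F(j,\rho)$, independent of $A$, whose execution is a $(4^j,\rho)$-filter. Its steps have length at most $4^{j+1}$, and
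$$
\sum_{\rm leaves}\frac1{\rho'}\le C_\gamma\frac{2^{(1-\gamma)j}}\rho,\qquad \min_{\rm leaves}\rho'\ge\frac{\rho\,2^{-2\gamma j}}{C_\gamma}. \tag{5}
$$

*Proof.* Set $\sigma=\gamma/24$ and $L=\lceil10/\gamma\rceil$. For a level ℓ, write $\ell'=\lfloor(1-\sigma)\ell\rfloor$. Let $a\in(0,1)$ be a small constant depending only on γ. In Steps 1–4, constants $C$ depend on γ but not on $a$, $j$ or ρ.

**Construction.** The list $\mathcal F(0,\rho)$ is a single $(1,\rho)$-filter. For $j\ge1$, put
$$h=4^j,\qquad N=2^{j+1},\qquad j_0=\max(0,j-L),\qquad h_0=4^{j_0}.$$
The list executes, in order,
$$K_{\rm in},\ G_1,\ \dots,\ G_{N-1},\ K_{\rm out}.$$

- Each of $K_{\rm in}$ and $K_{\rm out}$ consists of three copies of $\mathcal F(j_0,\rho/64)$.
- $G_k$ is a $\rho_k$-step of length $\eta_k$, preceded and followed by three copies of $\mathcal F(\ell_k',\rho_k)$, where
$$\rho_k=a\rho\,2^{\gamma(j-\ell_k)}\le a2^{-\gamma\ell_k}.$$

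All recursive calls have admissible accuracy and level below $j$. By induction they are filters.

**Step 1: means.** For an interval $J$ with largest level $m$, let $P_J$ be the product of the means of $G_k$ over $k\in J$. Put $P_\emptyset=1$ and $P=P_{[1,N)}$. We claim
$$
|P_J|\le\frac{(1+4^{m+1}\lambda)^2}{(1+4^{m'}\lambda)^6},\qquad |P|\le\frac1{1+h\lambda}. \tag{6}
$$
For $\lambda\le1$, use Lemma 5 and keep only the six filters around one step of level $m$.

For $\lambda>1$, the inequality $\ell'\ge(\ell-1)/2$ gives, for a step of level ℓ,
$$|1-\eta_k\lambda|\le4^{\ell+1}\lambda\le16(4^{\ell'}\lambda)^2\le(1+4^{\ell'}\lambda)^4.$$
So the mean of $G_k$ has absolute value at most $(1+4^{\ell'}\lambda)^{-2}\le\frac14$. Keeping one factor of level $m$ proves the first bound. Keeping the factor of level $j$ and one other gives $|P|\le\frac14(1+4^{j'}\lambda)^{-2}\le(1+h\lambda)^{-1}$. This proves (6), and with it the required bound on the mean of $\mathcal F(j,\rho)$.

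Let $q$ be the mean of either $K_{\rm in}$ or $K_{\rm out}$. Since $h/h_0\le4^L$, we have $|q|\le C(1+h\lambda)^{-3}$. Thus (6) implies
$$
|P_J|\le\frac{C\,16^{\sigma m}}{1+4^{m'}\lambda},\qquad |qP_J|\le\frac C{1+h\lambda}. \tag{7}
$$

**Step 2: noise feedback.** Fix an input $x$ and let $e=[x]_h$. Let $x_k$ be the input to $G_k$, and $x_N$ the input to $K_{\rm out}$. Put
$$c_k=\|hAx_k\|^2,\qquad c_*=\max_kc_k,\qquad n_i=\widetilde G_ix_i.$$
By Lemma 4(ii),
$$
\|(I+4^{\ell_i'}A)n_i\|^2\le C\rho_i16^{\ell_i-j}c_i. \tag{8}
$$
For $i<k$, let $m$ be the largest level in $[i,k)$. By (7),
$$\frac{\lambda|P_{(i,k)}|}{1+4^{\ell_i'}\lambda}\le C\,4^{-(1-3\sigma)m}.$$
So the contribution of $n_i$ to $c_k$ in (4) is at most $C\rho_i16^{\ell_i-(1-3\sigma)m}c_*$.

We have $2^m\ge\max(2^{\ell_i},(k-i)/4)$, because $[i,k]$ contains a multiple of every power of two that is at most $k-i+1$. Summing along the two progressions of each level gives
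$$
\sum_{i<k}\|hAP_{(i,k)}(A)n_i\|^2\le Cac_*\sum_{\ell\ge0}2^{-(\gamma-12\sigma)\ell}\sum_{r\ge0}\max(1,r)^{-4(1-3\sigma)}\le Cac_*. \tag{9}
$$

**Step 3: intermediate iterates.** The noise $n_0=\widetilde K_{\rm in}x$ satisfies $\|(I+h_0A)n_0\|^2\le\rho e/8$, by Lemma 4(i). By (7), it contributes at most $C2^{8\sigma j}\rho e\le Ce$ to any $c_k$. The mean term contributes at most $Ce$, also by (7).

Hence $c_*\le Ce+Cac_*$, and so $c_*\le Ce$ for small $a$. At $k=N$ we can use the sharper bound on $P$ in (6):
$$c_N\le e+\rho e/8+Cae\le2e.$$

**Step 4: output noise.** Apply (4) to the whole list with $\phi=1+h\lambda$.

- By (6), $K_{\rm in}$ contributes at most $\|n_0\|^2\le\rho e/8$.
- $K_{\rm out}$ contributes at most $(h/h_0)^2(\rho/8)\|h_0Ax_N\|^2=\rho c_N/8\le\rho e/4$.
- By (7) and (8), the blocks $G_i$ contribute at most
$$C\sum_i\|n_i\|^2\le Ca\rho e\sum_{\ell\le j}2^{(1+\gamma-4)(j-\ell)}\le Ca\rho e.$$

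For small $a$ the total is at most $\rho e$. The choice of $a$ is independent of $j$ and ρ, so the induction closes.

**Step 5: cost.** Every leaf accuracy is proportional to ρ. We may therefore write $\sum1/\rho'=S_j2^{(1-\gamma)j}/\rho$, where $S_0=1$. Since $384\cdot2^{-(1-\gamma)L}\le\frac12$, the construction gives
$$S_j\le\tfrac12\max_{i<j}S_i+384+\frac1a\sum_{\ell\le j}(6S_{\ell'}+1)\,2^{-(1-\gamma)\sigma\ell}.$$
Choose $\ell_*$ so that $\frac6a\sum_{\ell>\ell_*}2^{-(1-\gamma)\sigma\ell}\le\frac14$. The finitely many terms with $\ell\le\ell_*$ depend only on γ. Thus $S_j\le\frac34\max_{i<j}S_i+C_\gamma$, and $S_j$ is bounded.

For the second bound in (5), follow a chain of calls down to a leaf. Outer calls divide the accuracy by 64 and occur at most $j/L+1$ times. Inner calls divide it by at most $1/a$. They occur $O_\gamma(\log(j+2))$ times, since each multiplies the level by at most $1-\sigma$. The total loss is at most $C_\gamma2^{2\gamma j}$. ∎

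**Conversion to Euclidean error.** Let $M$ be an $(h,\rho)$-filter with $h\ge1$. Comparing spectral weights gives $[x]_h\le h|x|^2$ and $\|(I+hA)y\|^2\ge h\,\mathbb E\,y^\top(I+hA)y$. Therefore
$$
\mathbb E\,(Mx)^\top(I+hA)Mx\le x^\top(I+hA)^{-1}x+\rho|x|^2. \tag{10}
$$
In particular, choose
$$
j\ \text{minimal with}\ 4^j\ge32\kappa/\nu,\qquad\rho=2^{-\gamma j}/32. \tag{11}
$$
Then $\mathcal F(j,\rho)$ multiplies the mean-square Euclidean error by at most $1/16$, and $\sum1/\rho'\le C_\gamma2^j$.

## 5. Proof of Theorem 1

Take $s=\gamma=\frac12$. By (3), an SGD step with batch size $\lceil2\nu/\rho\rceil$ is a ρ-step. It remains to implement the other kind of leaf.

**Lemma 7.** For $\rho\le1$, minibatch SGD implements a $(1,\rho)$-filter with $O(\nu/\rho)$ samples.

*Proof.* For $1\le k\le\nu$, put $l_k=\nu+1-k$ and $w_k=(\nu^2/(kl_k))^{3/4}$. Take ν steps of length $1/\nu$, with batch sizes $B_k=\lceil256w_k/\rho\rceil$. Since $w_k\le(\nu/k)^{3/4}+(\nu/l_k)^{3/4}$, we have $\sum w_k\le8\nu$. This gives the sample bound. The mean is $(1-\lambda/\nu)^\nu\le(1+\lambda)^{-1}$.

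Let $e=[x_0]_1=x_0^\top A(I+A)^{-3/2}x_0$, and set
$$c_k=\mathbb E\,x_{k-1}^\top Ax_{k-1},\qquad y_k=\nu^{-1}(k/l_k)^{3/4},\qquad Y=\sum_ky_kc_k.$$
From $z(1-z)^{r-1}\le1/r$ on $[0,1]$ we get
$$(1+\lambda)(1-\lambda/\nu)^{r-1}\le2\nu/r\qquad(1\le r\le\nu). \tag{12}$$
By (3), (4) and (12), the output noise satisfies
$$\|(I+A)\widetilde Mx_0\|^2\le\sum_k\frac{2c_k}{\nu B_k}\Big(\frac{2\nu}{l_k}\Big)^{3/2}\le\frac{2^{5/2}\rho}{256}\,Y.$$

We bound $Y$ using (4). By (12), the mean terms contribute at most $e\sum_ky_k(2\nu/k)^{3/2}\le2^{9/2}e$. The noise of step $i<\nu$ contributes at most
$$\frac{c_i}{B_i}\sup_{0\le z\le1}\sum_{k>i}y_k\,z(1-z)^{k-1-i}.$$
Here $y_k\le\nu^{-1}(\nu/l_k)^{3/4}$, and this upper bound increases in $k$. The factors $z(1-z)^{k-1-i}$ decrease in $k$ and sum to at most 1. By Chebyshev's sum inequality, the sum is at most the average of the upper bounds over $k>i$. That average is at most $8\nu^{-1}(\nu/l_i)^{3/4}$.

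So step $i$ contributes at most $8(\nu/i)^{3/4}y_ic_i/B_i\le y_ic_i/2$. Hence $Y\le2^{11/2}e$, and the output noise is at most $\rho e$. ∎

Every leaf now costs $O(\nu/\rho')$ samples. With the choice (11), the total is $O(\nu2^j)=O(\sqrt{\kappa\nu})$. This proves the first claim of Theorem 1.

For the second claim, keep $\rho=2^{-\gamma j}/32$ and choose $j$ with $2^j\asymp T/\nu$ within the budget. Since $f(x)=x^\top Ax/(2\nu)$, inequality (10) gives $\mathbb Ef(x_{\rm out})\le|x_0|^2/(\nu4^j)$. ∎

## 6. Proof of Theorem 2

Take $s=0$ and write $\tau=1-\beta$. We first implement each leaf assuming that it starts with an empty buffer. We then remove this assumption.

Each leaf begins with $W$ *idle* iterations, in which $\alpha_k=0$. We require $\beta^W\le\frac12$. Starting from the state $(x,0)$, the buffer becomes $(1-\beta^W)Ax+\zeta$. The noise ζ is centered and has at most τ times the covariance of one sample's noise.

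A step of length η is one further iteration with $\alpha=\eta/(1-\beta^{W+1})$. By (3), it is a $4\nu\tau$-step.

The filter is an exponential warm-up. Let $q=1+\tau/300$, and let $n$ be minimal with $q^n\ge10\nu$. After the idle iterations, use
$$\alpha_k=\tau h_k\quad(1\le k\le n),\qquad\text{where } h_k=q^{k-n}.$$
Note that $n=O(\tau^{-1}\log2\nu)$.

**Lemma 8.** There is an absolute $c>0$ such that, if $\rho\le1$ and $\tau\nu\log2\nu\le c\rho$, this block is a $(1,\rho)$-filter.

*Proof.* We may assume $\tau\nu\le\frac18$.

*Noiseless dynamics.* Fix an eigenvalue λ and set
$$t_k=h_k\lambda,\qquad v_k=u_k\sqrt{h_k/\lambda},\qquad\omega_k=\tau\sqrt{t_k},\qquad b=\beta\sqrt q\in[1-\tau,1-\tfrac\tau2].$$
The recursion becomes $v_k=bv_{k-1}+\omega_kx_{k-1}$ and $x_k=x_{k-1}-\omega_kv_k$, with $\omega_k^2\le\tau/8$.

Write $(x,v)=(x_{k-1},v_{k-1})$. Using $v_k^2\le2v^2+2\omega_k^2x^2$, we obtain
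$$x_k^2+v_k^2=x^2+b^2v^2-\omega_k^2x^2+\omega_k^2v_k^2\le x^2+v^2-\tfrac\tau2v^2,$$
$$x_kv_k\ge bxv+\tfrac12\omega_kx^2-2\omega_kv^2.$$
Define
$$r_k=\frac{t_k}{1+t_k},\qquad\theta_k=\frac{\sqrt{t_k}}{16(1+t_k)},\qquad V_k=x_k^2+v_k^2-\theta_kx_kv_k.$$
Then $\theta_k\le\frac1{32}$, $\theta_k\omega_k=\tau r_k/16$, $\theta_k^2\le r_k/256$ and $|\theta_{k-1}-b\theta_k|\le2\tau\theta_k$. Since $2\theta_k|xv|\le v^2/4+4\theta_k^2x^2$,
$$V_k\le V_{k-1}-\tfrac\tau8v^2-\tfrac{\tau r_k}{64}x^2\le\big(1-\tfrac{\tau r_k}{65}\big)V_{k-1}.$$
Also $(1+t_k)/(1+t_{k-1})\le\exp(\tau r_k/300)$. It follows that
$$(1+t_k)^4V_k\ \text{ is nonincreasing in }k. \tag{13}$$

*The mean.* Start from $x_0=1$ and $v_0=(1-\beta^W)\sqrt{t_0}$. Then $V_0\le1+t_0$, and $V_k\ge(1-\theta_k^2/4)x_k^2\ge x_k^2/(1+t_k)$. So the mean $p_k$ after $k$ steps satisfies
$$p_k^2\le(1+t_0)^5(1+t_k)^{-3}.$$
Since $t_0\le\min(1,\lambda)/10$, we have $(1+t_0)^5\le\min(2,1+\lambda)$. Hence $p_k^2\le2(1+t_k)^{-2}$ and $|p_n|\le(1+\lambda)^{-1}$.

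*Response to noise.* For $1\le i\le k$, let $R_{ik}(\lambda)$ be the change in $x_k$ caused by adding 1 to $u_i$ just before $x_i$ is computed. Put $\chi=(1+t_i)/(1+t_k)\le1$. The perturbation has $V_i\le2h_i^2/t_i$, so (13) gives $R_{ik}^2\le Ch_i^2\chi^4/t_i$.

For a second bound, let the added unit decay freely in the buffer. At each time $l\ge i$ it displaces $x$ by $\tau h_l\beta^{l-i}$. Applying (13) to each displacement separately gives
$$|R_{ik}|\le C\tau h_i\chi^2\sum_{l\ge i}(\beta q^3)^{l-i}\le Ch_i\chi^2.$$
Together the two bounds give $R_{ik}^2\le Ch_i^2\chi^4/(1+t_i)$. Hence
$$(1+h_k\lambda)^2R_{ik}^2\le Ch_i^2(1+\lambda). \tag{14}$$

*Summing the noise.* Return to the vector iteration. Let $e=[x_0]_1$ and $c_*=\max_k\|h_kAx_k\|^2$. Step $i$ adds the noise $\tau\xi_i$ to the buffer, and the idle phase adds $\beta\zeta$ at step 1. By orthogonality, (3) and (14),
$$\|(I+h_kA)(x_k-\mathbb Ex_k)\|^2\le C\nu(\tau+n\tau^2)c_*\le C\tau\nu\log(2\nu)\,c_*.$$
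The mean satisfies $\|h_kA\,\mathbb Ex_k\|^2\le2e$. For small $c$ it follows that $c_*\le4e$. The case $k=n$ is then the required noise bound. ∎

### Removing the resets

Take $\gamma=\min(\frac12,\frac\delta2)$ and use the list from (11). Constants may now depend on δ. By (5), the list has $n_*\le C2^j$ leaves, all of accuracy at least $\rho_*=2^{-3\gamma j}/C$. Set
$$\tau=\frac{c\rho_*}{\nu\log2\nu}.$$
With this single value of β, every leaf is implemented correctly from an empty buffer.

For a random linear map $U$, let $|||U|||=\sup_{|z|=1}(\mathbb E|Uz|^2)^{1/2}$. This norm is submultiplicative over independent factors. Leaf $i$ acts on the state $(x,u)$ by a linear map $U_i=U_i^0+E_i$, where
$$U_i^0(x,u)=U_i(x,0),\qquad E_i(x,u)=U_i(0,u).$$
All vector norms used above are equivalent up to factors $\kappa^C$. We need two estimates.

**First estimate: $|||E_i|||\le\epsilon:=\beta^W\kappa^C$.** The idle phase maps $(0,u)$ to $(0,\beta^Wu)$. For a step, the claim follows because $\alpha\le C\kappa$. For a warm-up, repeat the last paragraph of the proof of Lemma 8, bounding the mean by (14) with $i=1$. In both cases the outgoing buffer is a convex combination of the initial buffer and the sampled gradients, so it satisfies the same kind of bound.

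**Second estimate: every product of consecutive maps $U_i^0$ has norm at most $\Gamma=\exp(C\log^2\kappa)$.** Each of the following acts on $x$ with norm at most $\kappa^C$:

- a complete filter;
- a single step;
- a run of consecutive blocks $G_k$ within one list, by (4), (7) and (9).

A prefix of a list consists of $O(1)$ such items and a prefix of a list of lower level. It therefore has norm at most $\kappa^{C(j+1)}$, and so does a suffix. A general interval of leaves either lies within one sublist, or consists of a suffix, $O(1)$ such items and a prefix. The final buffer costs one more factor $\kappa^C$. Since $j=O(\log\kappa)$, the estimate follows.

Expanding the product over one period now gives
$$|||U_{n_*}\cdots U_1-U^0_{n_*}\cdots U^0_1|||\le\Gamma\big((1+\Gamma\epsilon)^{n_*}-1\big)\le\frac1{32\Gamma},$$
provided $W=\lceil C'\tau^{-1}\log^2\kappa\rceil$ with $C'$ large enough.

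Give the state the norm $(|x|^2+|u|^2/(4\Gamma)^2)^{1/2}$. In this norm, the product of the $U_i^0$ has norm at most $(\frac1{16}+\frac1{16})^{1/2}$, and the difference above has norm at most $\frac18$. One true period therefore has norm at most $\frac12$. Its length is at most
$$n_*(W+n)\le C\nu\,2^{(1+3\gamma)j}\log^3\kappa\le C\sqrt{\kappa\nu}\,(\kappa/\nu)^\delta\log^3\kappa.$$
Iterating from $(x_0,0)$ proves Theorem 2. ∎

## 7. Proof of Theorem 3

**(a)** Let $\mu=\lambda_{\min}^+$ and let $x_0$ be a corresponding eigenvector of $H$. We may assume the limsup is below 1, so all series below converge.

Put $\omega=(1-\beta)\alpha$, $d_0=0$, $d_k=x_k-x_{k-1}$ and $z_k=x_k+\frac\beta{1-\beta}d_k$. Then
$$z_{k+1}=z_k-\alpha\hat H_{k+1}x_k,\qquad d_{k+1}=\beta d_k-\omega\hat H_{k+1}x_k.$$
Define
$$S=\sum_k\mathbb E\,x_k^\top Hx_k,\qquad D=\sum_k\mathbb E|d_k|^2,\qquad J=2\sum_k\mathbb E\,x_k^\top Hd_k.$$
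Telescoping gives $J=\sum_k\mathbb E\,d_k^\top Hd_k-x_0^\top Hx_0\le\lambda_{\max}D$. Square both recursions, use $\hat H^2=\hat H$, and sum over $k$. This yields
$$(\alpha-2)S<\frac{\beta J}{1-\beta},\qquad(1-\beta^2)D+\beta\omega J=\omega^2S.$$

Suppose $\alpha>2$. Then $\beta J>0$. The second relation, with $D\ge J/\lambda_{\max}$ and $1+\beta\ge2\beta$, gives
$$\frac{\beta J}{1-\beta}\le\frac{\alpha^2S}{\alpha+2/\lambda_{\max}}.$$
So $(\alpha-2)(\alpha+2/\lambda_{\max})\le\alpha^2$. In all cases, therefore, $\alpha\le2/(1-\lambda_{\max})$.

The mean is $\mathbb Ex_k=s_kx_0$, where $s_{-1}=s_0=1$ and $s_k$ obeys the recurrence with characteristic polynomial $\zeta^2-(1+\beta-\omega\mu)\zeta+\beta$. Order its roots so that $|\zeta_1|\ge|\zeta_2|$. Then $|\zeta_2|\le\sqrt\beta$ and $(1-\zeta_1)(1-\zeta_2)=\omega\mu$. Hence
$$1-|\zeta_1|\le\frac{\omega\mu}{1-\sqrt\beta}\le2\alpha\mu.$$
Since $s_k-\zeta_2s_{k-1}=\zeta_1^k(1-\zeta_2)$, the limsup is at least $|\zeta_1|^2\ge1-4\alpha\mu$. This proves (a).

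**(b)** Let $K=\kappa/\nu$ and $b=64/\sqrt\nu<1$. For $y\in[1/K,1]$, take the scalar problem with $\hat H=y$ with probability $1/\nu$, and $\hat H=0$ otherwise. It lies in $\mathcal P(\kappa,\nu)$. A step of size ω multiplies $\mathbb Ex^2$ by $g(\omega y)$, where $g(t)=1+(t^2-2t)/\nu$.

On $[1/K,1]$ consider the measure
$$\pi=\frac{K^{1-b}}b\,\delta_{1/K}+y^{b-2}\,dy+\frac8b\,\delta_1.$$
We claim that $\int\log g(\omega y)\,d\pi\ge-96/(\nu b)$ for every real ω. This is clear for $\omega\le0$. For $\omega>0$ we use three bounds:

- $\log g(t)\ge-4t/\nu$ on $[0,2]$;
- $\log g(t)\ge0$ for $t\ge2$;
- $\log g(t)\ge t^2/(4\nu)$ on $[4,\sqrt\nu]$.

The negative contribution of the first two parts of π has magnitude at most
$$\int_0^{2/\omega}\frac{4\omega y}\nu\,y^{b-2}\,dy\le\frac{8\omega^{1-b}}{\nu b}. \tag{15}$$
Indeed, when $\omega/K<2$, the integral over $(0,1/K)$ accounts for the atom at $1/K$. When $\omega/K\ge2$, there is no negative contribution at all. So assume $\omega/K<2$, and consider three cases.

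- If $\omega\le4$, then (15) and the atom at 1 together lose at most $(32+64)/(\nu b)$.
- If $4\le\omega\le\sqrt\nu$, the atom at 1 contributes at least $2\omega^2/(\nu b)$, which covers (15).
- If $\omega>\sqrt\nu$, the range $\omega y\in[\sqrt\nu/2,\sqrt\nu]$ contributes at least $\omega^{1-b}/(8\sqrt\nu)$, which equals the right side of (15).

This proves the claim. Now sum over the $T$ steps and divide by the mass of π, which is at least $K^{1-b}/b$. Some $y$ then has $\log(\mathbb Ex_T^2/x_0^2)\ge-96TK^b/\kappa$. This proves (b).

**(c)** Let $K=\kappa/\nu\ge4$ and $n=\lfloor2T/\nu\rfloor$. The classical Chebyshev lower bound [17] provides a symmetric matrix $M$ with spectrum in $[1/K,1]$ and a vector $w\neq0$ such that
$$|p(M)w|\ge\Big(\frac{\sqrt K-1}{\sqrt K+1}\Big)^n|w|$$
for every polynomial $p$ of degree at most $n$ with $p(0)=1$.

Take ν orthogonal copies of this space, each with initial error $w$. Let $\hat H$ act as $M$ on one uniformly random copy and as zero on the others. Then (1) holds.

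At least half of the copies are sampled at most $n$ times. In each of these, the error has the form $p(M)w$ with $p$ as above. The relative squared error is therefore at least
$$\frac12\Big(\frac{\sqrt K-1}{\sqrt K+1}\Big)^{2n}\ge\frac12e^{-9T/\sqrt{\kappa\nu}}.\qquad∎$$
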